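\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\np}[1]{\langle #1\rangle}

\begin{document}
\title[Solvability of degenerate Monge-Amp\`ere equations]{A solvability criterion for degenerate complex Monge-Amp\`ere equations on compact Hermitian manifolds and applications}
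\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every smooth real $(1,1)$-form on a compact Hermitian manifold we attach a critical exponent, defined by Morse integrals. Above it, the complex Monge-Amp\`ere equation has a solution with minimal singularities for every $L^p$ density. Below it, some $L^p$ density admits no solution. The form need not be closed, nef or big, and need not have a bounded potential. We prove uniqueness for closed forms in several cases, including all threefolds. As applications, we prove the conjectures of Tosatti-Weinkove, Demailly-P\u aun and Boucksom on fourfolds with a pluriclosed metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau78} shows that any volume form of the right mass is the complex Monge-Amp\`ere (CMA for short) measure of a metric in a given K\"ahler class. Using the pluripotential theory of Bedford-Taylor \cite{BT82,BT87}, Ko\l odziej \cite{Kol98} extended this to $L^p$ densities. Semi-positive and big classes on K\"ahler manifolds were then treated in \cite{EGZ09,BEGZ10}.

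On compact Hermitian manifolds, the smooth equation was solved by Tosatti-Weinkove \cite{TW10}, and weak solutions were obtained in \cite{KN15,Ngu16,GL23}. Li-Wang-Zhou \cite{LWZ} solved the equation for closed forms $\beta$ with $\int_X\beta^n>0$ that admit a bounded $\beta$-plurisubharmonic function. Later existence theorems \cite{BGL,SW,PSWZ} assume either that the form is big, or that it is nef and has a bounded or mildly singular potential. In this paper we remove these assumptions and determine when the equation is solvable.

Let $(X,\omega)$ be a connected compact Hermitian manifold of dimension $n\geq2$, with $\int_X\omega^n=1$. Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. We write $dd^c=\frac i\pi\partial\bar\partial$ and $\theta_u=\theta+dd^cu$. The set of quasi-psh functions $u\not\equiv-\infty$ with $\theta_u\geq0$ is denoted by $\PSH(X,\theta)$. If it is not empty, we put
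\[V_\theta=\sup\{u\in\PSH(X,\theta):u\leq0\},\]
and say that $u$ has \emph{minimal singularities} if $u=V_\theta+O(1)$. A \emph{density} is a function $0\leq f\in L^1(X,\omega^n)$ with positive integral. Brackets $\np{\cdot}$ denote the non-pluripolar product.

Let $\theta_+^n$ be the continuous form equal to $\theta^n$ where $\theta\geq0$, and to $0$ elsewhere. For $1\leq p<\infty$ set
\[\vv_p(\theta)=\inf_{h\in C^\infty(X)}\left\|\frac{(\theta_h)_+^n}{\omega^n}\right\|_p,\qquad p(\theta)=\inf\{p\geq1:\vv_p(\theta)>0\}\in[1,+\infty].\]
The number $\vv_p(\theta)$ is non-decreasing in $p$ and in $\theta$. For a density $f$ and a Hermitian metric $g$, put
\[\mu_{f,g}=\left(\frac{f\omega^n}{g^n}\right)^{1/n}g^n,\qquad c(f)=\inf_{g}\left(\frac{\max\{\int_X\theta\wedge g^{n-1},0\}}{\int_X\mu_{f,g}}\right)^n,\]
where the infimum runs over the Gauduchon metrics, i.e. those with $dd^cg^{n-1}=0$.

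Our main result is the following.

\begin{thm}\label{thm:1}
Let $\theta$ be any smooth real $(1,1)$-form on $X$, and let $1<p<\infty$.
\begin{enumerate}
\item If $p>p(\theta)$, then for every density $f\in L^p$ we have $c(f)>0$, and there is $\varphi\in\PSH(X,\theta)$ with $\sup_X\varphi=0$ and
\[\np{(\theta+dd^c\varphi)^n}=c(f)f\omega^n,\qquad V_\theta-C\leq\varphi\leq V_\theta.\]
Here $C$ depends only on $X,\omega,\theta,p$ and an upper bound for $\|f\|_p/\|f\|_1$.
\item If $p<p(\theta)$, then there is a density $f\in L^p$ such that $\np{(\theta+dd^c\varphi)^n}=cf\omega^n$ has no solution $\varphi\in\PSH(X,\theta)$, for any $c>0$.
\end{enumerate}
In particular, the equation is solvable for all densities in $\bigcup_{p>1}L^p$ if and only if $p(\theta)=1$.
\end{thm}

\begin{rem}
Existence was known in the following cases.
\begin{itemize}
\item $\theta$ has a bounded potential and positive lower volume. This is \cite[Theorem 1.1]{LWZ} for closed forms, and is due to Sun-Wang \cite{SW} in general.
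\item $\theta$ is big, by Boucksom-Guedj-Lu \cite[Theorem D]{BGL}.
\item $\theta$ is nef with positive lower volume, $V_\theta$ lies locally in the domain of definition of the CMA operator, and its unbounded locus is pluripolar. This is due to Pang-Sun-Wang-Zhou \cite{PSWZ}.
\end{itemize}
By (2), each of these hypotheses forces $p(\theta)=1$. In Section \ref{sec:ex} we give a form which is not big and has $2\leq p(\theta)\leq4$.
\end{rem}

\begin{rem}
For closed forms, $\vv_1$ is the infimum of Morse integrals studied by Demailly \cite{Dem11}. The constant $c(f)$ is a dual form of the sup-slope of Guo-Song \cite{GS}. The numbers $\vv_p$ play the role that the $p$-slopes of \cite{PSWZ} play for nef classes. That paper derives a priori estimates from a positive $p$-slope, and obtains solutions under further assumptions on the potentials.
\end{rem}

Next we consider the equation with an exponential term and its asymptotics.

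\begin{thm}\label{thm:2}
Let $p>p(\theta)$, let $f\in L^p$ be a density, and let $\lambda>0$. Then the equation
\[\np{(\theta+dd^c\varphi)^n}=e^{\lambda\varphi}f\omega^n\]
has a largest solution $\varphi_\lambda\in\PSH(X,\theta)$. With $M_\lambda=\sup_X\varphi_\lambda$, we have $\varphi_\lambda-M_\lambda\geq V_\theta-C$, where $C$ is as in Theorem \ref{thm:1} and also depends on an upper bound for $\lambda$.

As $\lambda\to0$, we have $e^{\lambda M_\lambda}\to c(f)$. Every sequence $\lambda_j\to0$ has a subsequence along which $\varphi_\lambda-M_\lambda$ converges uniformly to a solution as in Theorem \ref{thm:1}(1).
\end{thm}

Uniform convergence $u_j\to u$ means here that $u-\eta_j\leq u_j\leq u+\eta_j$ with $\eta_j\to0$.

The proofs do not approximate $\theta$ by positive forms. We obtain subsolutions from a Hahn-Banach argument of Lamari \cite{Lam} and Tosatti \cite{Tos}, with no control on their singularities. Perron's method then gives a solution. The main point is that its maximality can replace the global comparison principle, which is not available here, in an iteration of the kind used in \cite{Kol98,EGZ09,GPT}.

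Now let $\beta$ be a smooth \emph{closed} real $(1,1)$-form. Boucksom \cite{Bou} defined its volume by
\[\vol(\beta)=\sup_{u\in\PSH(X,\beta)}\int_X(\beta_u)_{\ac}^n,\]
where ``ac'' denotes the absolutely continuous part and $\sup\emptyset=0$. If $\{\beta\}$ is nef, then $L(\eps)=1+\|V_{\beta+\eps\omega}\|_\infty$ is finite for all $\eps>0$. We consider three situations:
\begin{enumerate}
\item[(H1)] $n\leq3$;
\item[(H2)] $n=4$ and $\omega$ is pluriclosed, i.e. $dd^c\omega=0$;
\item[(H3)] $n\geq4$, $\{\beta\}$ is nef, and $\liminf_{\eps\to0}\eps L(\eps)^{n-3}=0$.
\end{enumerate}
The first two put no condition on $\beta$.

\begin{thm}\label{thm:3}
Let $\beta$ be closed, and assume (H1), (H2) or (H3). Then $\vol(\beta)=\vv_1(\beta)$. This number is at least $\int_X\beta^n$ if $\{\beta\}$ is nef, and equals $\int_X\beta^n$ if $\beta$ has a bounded potential.

Suppose that $\vol(\beta)>0$, and let $f\in L^p$, $p>1$, be a density.
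\begin{enumerate}
\item If $\int_Xf\omega^n=\vol(\beta)$, there is a unique $\varphi\in\PSH(X,\beta)$ with $\sup_X\varphi=0$ and $\np{\beta_\varphi^n}=f\omega^n$. It has minimal singularities.
\item For $\lambda>0$, the function $\varphi_\lambda$ is the unique solution of $\np{\beta_\varphi^n}=e^{\lambda\varphi}f\omega^n$ with total mass $\vol(\beta)$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\beta$ has a bounded potential, then $L$ is bounded. So Theorem \ref{thm:3} contains the existence and uniqueness statements of \cite[Theorems 1.1 and 1.2]{LWZ}. The theory of volumes in \cite{BGL} assumes the bounded mass property, which can fail in dimension three by Xia-Zhang \cite{XZ}. We do not use this property. We make no uniqueness claim outside the setting of Theorem \ref{thm:3}.
\end{rem}

We apply these results to two conjectures on closed forms.

\begin{conj}[Tosatti-Weinkove \cite{TW12}]\label{conj:tw}
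Let $\{\beta\}$ be nef, let $x_1,\dots,x_N$ be distinct points, and let $\tau_j>0$ satisfy $\sum_j\tau_j^n<\int_X\beta^n$. Then some $\varphi\in\PSH(X,\beta)$ satisfies
\begin{equation}\label{eq:poles}
\varphi\leq\tau_j\log|z|+O(1)\quad\text{in coordinates centered at }x_j,\qquad 1\leq j\leq N.
\end{equation}
\end{conj}

\begin{conj}[Demailly-P\u aun \cite{DP}, Boucksom \cite{Bou}]\label{conj:dp}
If $\{\beta\}$ is nef and $\int_X\beta^n>0$, or if $\vol(\beta)>0$, then $\{\beta\}$ contains a K\"ahler current.
\end{conj}

\begin{thm}\label{thm:tw}
Let $\theta$ be any smooth real $(1,1)$-form, and let $\tau_j>0$ satisfy $\sum_j\tau_j^n\leq\vv_1(\theta)$. Then some $\varphi\in\PSH(X,\theta)$ satisfies \eqref{eq:poles}. In particular, Conjecture \ref{conj:tw} holds under (H2) and under (H3).
\end{thm}

\begin{thm}\label{thm:dp}
Both parts of Conjecture \ref{conj:dp} hold on every compact complex fourfold with a pluriclosed metric. On pluriclosed manifolds of higher dimension, they hold for the classes satisfying (H3).
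\end{thm}

\begin{rem}
For arbitrary nef classes, Conjecture \ref{conj:tw} was known for $n\leq3$ \cite{TW12}, and the pluriclosed case of Conjecture \ref{conj:dp} was known for $n\leq3$ by Chiose \cite{Ch16}. In higher dimension, the results of \cite{Ngu16,LWZ,SW,PSWZ} need a smooth, bounded or mildly singular potential, and those of \cite{BGL} need the bounded mass property. Together with \cite[Theorem 0.2]{Ch14}, Theorem \ref{thm:dp} shows that a pluriclosed fourfold carrying a class of positive volume is K\"ahler. We do not settle either conjecture in general.
\end{rem}

\section{Preliminaries}

We fix a Gauduchon metric $g_0$ conformal to $\omega$, and write $|E|=\int_E\omega^n$. For each $A>0$, the set $\{u\in\PSH(X,A\omega):\sup_Xu=0\}$ is compact in $L^1$ and bounded in every $L^m$, $m<\infty$. An inequality between quasi-psh functions that holds almost everywhere holds everywhere.

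\subsection{Chern-Levine-Nirenberg inequalities}
Products of currents $\theta_u$, with $u$ bounded and quasi-psh, are defined from the Bedford-Taylor products by multilinearity. Let $u_1,\dots,u_r\in\PSH(X,A\omega)$ have oscillation at most $L$, where $L\geq1$ and $r\geq1$. Then the total variation satisfies
\begin{equation}\label{eq:cln}
\|dd^cu_1\wedge\dots\wedge dd^cu_r\|\leq C(X,\omega,A)L^{r-1}.
\end{equation}
Indeed, $dd^cu_1$ has uniformly bounded mass, and by the local Chern-Levine-Nirenberg inequality each further factor costs $CL$.

\subsection{Non-pluripolar products}
For $u\in\PSH(X,\theta)$, set
\[\np{\theta_u^j}\wedge\omega^{n-j}=\lim_{k\to\infty}\one_{\{u>-k\}}(\theta+dd^c\max\{u,-k\})^j\wedge\omega^{n-j}.\]
By plurifine locality \cite{BT87}, in a chart one may truncate by $\max\{u,\psi-k\}$ instead, with $\psi$ smooth and $\theta$-psh. The limit is therefore increasing. It is a positive Borel measure, possibly of infinite mass, and it is local in the plurifine topology. The usual inequality for bounded functions gives, by truncation,
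\begin{equation}\label{eq:max}
\np{\theta_{\max\{u,v\}}^n}\geq\one_{\{u\geq v\}}\np{\theta_u^n}+\one_{\{u<v\}}\np{\theta_v^n}.
\end{equation}

\begin{lem}\label{lem:conv}
Let $u_j\searrow u$ be $\theta$-psh functions on an open set. If $\np{\theta_{u_j}^n}=f_j\omega^n$ and $f_j\to f$ in $L^1_{loc}$, then $\np{\theta_u^n}=f\omega^n$.
\end{lem}
\begin{proof}
The function $\zeta=\max\{u+k,0\}$ vanishes outside $\{u_j>-k\}$. Hence $\zeta\,\theta_{\max\{u_j,-k\}}^n=\zeta f_j\omega^n$. The convergence theorem of \cite{BT82} gives $\zeta\,\theta_{\max\{u,-k\}}^n=\zeta f\omega^n$ for every $k$.
\end{proof}

The arithmetic-geometric mean inequality shows that, for a real $(1,1)$-form $\alpha$ at a point and a number $f\geq0$,
\begin{equation}\label{eq:amgm}
\alpha\geq0\ \text{ and }\ \alpha^n\geq f\omega^n\quad\Longleftrightarrow\quad\alpha\wedge g^{n-1}\geq\mu_{f,g}\ \text{ for all }g>0.
\end{equation}

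\begin{lem}\label{lem:ac}
Let $u\in\PSH(X,\theta)$. Then $\np{\theta_u^j}\wedge\omega^{n-j}\geq(\theta_u)_{\ac}^j\wedge\omega^{n-j}$, and the absolutely continuous part of $\np{\theta_u^n}$ is $(\theta_u)_{\ac}^n$.
\end{lem}
\begin{proof}
By locality, we may work in a chart with $u$ bounded. The convolutions of $\theta_u$ with radial kernels are semi-positive and tend to $(\theta_u)_{\ac}$ almost everywhere. Their powers converge weakly to those of $\theta_u$. Fatou's lemma gives the first claim.

Let $f\omega^n$ be the absolutely continuous part of $\theta_u^n$, and fix $\eta>0$. Near any point there is a form $\theta'$ with constant coefficients such that $\theta\leq\theta'\leq\theta+\eta\omega$. Then $\theta'_u$ is closed and $(\theta'_u)^n\geq f\omega^n$. The mixed Monge-Amp\`ere inequality \cite[Theorem 1.3]{Din1} gives $\theta'_u\wedge g^{n-1}\geq\mu_{f,g}$ for every constant $g>0$. Take absolutely continuous parts, and use \eqref{eq:amgm} for a countable dense set of $g$. We get $((\theta_u)_{\ac}+\eta\omega)^n\geq f\omega^n$ almost everywhere. Let $\eta\to0$.
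\end{proof}

For $0\leq f\in L^1$, define the set of subsolutions
\[\cS(f)=\{u\in\PSH(X,\theta):\np{\theta_u^n}\geq f\omega^n\}.\]

\begin{cor}\label{cor:sub}
\begin{enumerate}
\item A quasi-psh function $u$ lies in $\cS(f)$ if and only if $\theta_u\wedge g^{n-1}\geq\mu_{f,g}$ for all Hermitian metrics $g$.
\item If $u_i\in\cS(f_i)$ and $0\leq t\leq1$, then $(1-t)u_0+tu_1\in\cS\big(((1-t)f_0^{1/n}+tf_1^{1/n})^n\big)$.
\item Let $u\in\cS(f)$, with $f$ continuous near $x$. If $h$ is smooth and $u-h$ has a local maximum at $x$, then $\theta_h\geq0$ and $\theta_h^n\geq f\omega^n$ at $x$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma \ref{lem:ac} and \eqref{eq:amgm}, and it implies (2). If (3) fails, there are a constant form $g>0$ and $\eta>0$ with $dd^c(u-h)\wedge g^{n-1}\geq\eta g^n$ near $x$. The sub-mean value inequality then rules out a local maximum.
\end{proof}

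\subsection{Balayage and extremal functions}
Let $B$ be a ball relatively compact in a chart. For large $N$, the form $\theta+Ndd^c|z|^2$ is Hermitian near $\overline B$. So the following results of Ko\l odziej-Nguyen \cite[\S\S3--4]{KN15} apply to $\theta$.
\begin{itemize}
\item Let $v,w$ be bounded and $\theta$-psh on $B$. If $\theta_v^n\geq\theta_w^n$ and $\limsup(v-w)\leq0$ at $\partial B$, then $v\leq w$.
\item Let $\phi\in C(\partial B)$ and $0\leq F\in L^p(B)$, $p>1$. There is a unique $\theta$-psh function $w[F]\in C(\overline B)$ with boundary values $\phi$ and $\theta_{w[F]}^n=F\omega^n$. The map $F\mapsto w[F]$ is continuous from $L^p(B)$ to $C(\overline B)$.
\end{itemize}

\begin{lem}\label{lem:bal}
Let $\lambda\geq0$, $0\leq f\in L^p$ with $p>1$, and $u\in\cS(e^{\lambda u}f)$. There is $\tilde u\in\PSH(X,\theta)$ such that $\tilde u\geq u$, $\tilde u=u$ outside $B$, and $\np{\theta_{\tilde u}^n}=e^{\lambda\tilde u}f\omega^n$ on $B$.
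\end{lem}
\begin{proof}
Fix $\phi\in C(\partial B)$. The map $F\mapsto e^{\lambda w[F]}f$ sends the closed convex set $\{0\leq F\leq e^{\lambda w[0]}f\}\subset L^p(B)$ continuously into itself. On this set the functions $w[F]$ are uniformly bounded, hence relatively compact in $L^1$. By dominated convergence the image is relatively compact in $L^p$. Schauder's theorem gives $w\in C(\overline B)$ with boundary values $\phi$ and $\theta_w^n=e^{\lambda w}f\omega^n$.

Let $v$ be a subsolution of this equation with $\limsup v\leq\phi$ at $\partial B$. By \eqref{eq:max} we have $\theta_{\max\{v,w\}}^n\geq\theta_w^n$, so $v\leq w$.

Now take continuous $\phi_j\searrow u|_{\partial B}$. The corresponding solutions decrease to a function $w\geq u$ with $\limsup w\leq u$ at $\partial B$. So $w$ glues with $u$ to a $\theta$-psh function, and Lemma \ref{lem:conv} gives the equation on $B$.
\end{proof}

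\begin{lem}\label{lem:env}
If $\PSH(X,\theta)\neq\emptyset$, then $\np{(\theta+dd^cV_\theta)^n}\leq\theta_+^n$.
\end{lem}
\begin{proof}
Write $V=V_\theta$. Near a point where $V<0$ we have $V\leq-\eta<0$. Apply Lemma \ref{lem:bal} with $f=0$ on a ball of small radius $r$. The maximum principle gives $\tilde V\leq-\eta+Nr^2<0$ on the ball, so $\tilde V=V$. Thus the measure is carried by $\{V=0\}$.

At a point of this set, $\theta\geq0$ by Corollary \ref{cor:sub}(3). Given $\eta>0$, both $V$ and $0$ are $(\theta+\eta\omega)$-psh nearby. Then \eqref{eq:max} gives $\one_{\{V=0\}}\np{\theta_V^n}\leq\one_{\{V=0\}}(\theta+\eta\omega)^n$. Let $\eta\to0$.
\end{proof}

\section{Subsolutions and a priori estimates}

\subsection{Existence of subsolutions}
For $f=0$ the next statement is Lamari's lemma \cite{Lam}. For closed forms on K\"ahler manifolds and smooth $f>0$, it is essentially due to Tosatti \cite[Proposition 2.3]{Tos}, who also notes that the K\"ahler assumption can be dropped. We prove the form we need.

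\begin{prop}\label{prop:hb}
Let $0\leq f\in L^1$. Then $\cS(f)\neq\emptyset$ if and only if $\int_X\theta\wedge g^{n-1}\geq\int_X\mu_{f,g}$ for all Gauduchon metrics $g$. In particular, for a density $f$ and $c>0$, we have $\cS(cf)\neq\emptyset$ if and only if $c\leq c(f)$.
\end{prop}
\begin{proof}
Necessity follows by integrating Corollary \ref{cor:sub}(1).

For the converse, let $E$ be the space of smooth real $(n-1,n-1)$-forms, and let $E_0\subset E$ be the kernel of $dd^c$. Every strictly positive $\Omega\in E$ equals $g^{n-1}$ for a unique metric $g$. Put $Q(\Omega)=\int_X\mu_{f,g}$. Locally the integrand is a fixed measure times $(\det\Omega)^{1/n}$, so $Q$ is concave and homogeneous of degree one. Hence
\[K=\{(\Omega,t):\Omega>0,\ t\leq Q(\Omega)\}\cup\{0\}\]
is a convex cone in $E\times\mathbb R$. Since $g_0^{n-1}\in E_0$, we have $E\times\mathbb R=K+(E_0\times\mathbb R)$.

By assumption, the functional $\int_X\theta\wedge\Omega-t$ on $E_0\times\mathbb R$ is non-negative on $K\cap(E_0\times\mathbb R)$. The M.~Riesz extension theorem gives a linear functional $T$ on $E$ that agrees with $\theta$ on $E_0$ and satisfies $T(\Omega)\geq Q(\Omega)$ for $\Omega>0$. In particular $T$ is a positive current. Testing on $\phi g^{n-1}$ with smooth $\phi>0$ shows that $T\wedge g^{n-1}\geq\mu_{f,g}$ for every $g$.

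It remains to write $T=\theta_u$. The elliptic operator $u\mapsto dd^cu\wedge g_0^{n-1}$ and its adjoint $\phi\mapsto dd^c(\phi g_0^{n-1})$ both have the constants as kernel. Hence there is a distribution $u$ with $(T-\theta_u)\wedge g_0^{n-1}=0$, and $E=E_0+C^\infty(X)g_0^{n-1}$. The current $T-\theta_u$ vanishes on both summands, so it is zero. By Corollary \ref{cor:sub}(1), $u$ is represented by an element of $\cS(f)$.
\end{proof}

\begin{prop}\label{prop:vp}
Let $1\leq q<\infty$.
\begin{enumerate}
\item Every density $f\in L^q$ satisfies $c(f)\|f\|_q\geq\vv_q(\theta)$. Consequently, if $\vv_q(\theta)>0$, then $\cS(F)\neq\emptyset$ for all $F\geq0$ with $\|F\|_q\leq\vv_q(\theta)$.
\item If $\vv_q(\theta)=0$, there is a density $f\in L^q$ with $\cS(cf)=\emptyset$ for all $c>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix a Gauduchon metric $g$, and put $a=\int_X\theta\wedge g^{n-1}/\int_X\mu_{f,g}$. If $f$ is smooth and positive, the linear equation $\theta_h\wedge g^{n-1}=a\mu_{f,g}$ has a smooth solution $h$. The arithmetic-geometric mean inequality gives $(\theta_h)_+^n\leq\max\{a,0\}^nf\omega^n$. Thus $\vv_q(\theta)\leq\max\{a,0\}^n\|f\|_q$. For fixed $g$, this inequality extends to all densities in $L^q$ by approximation. Take the infimum over $g$ and apply Proposition \ref{prop:hb}.

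(2) Choose smooth $h_j$ and continuous $f_j$ with $f_j\omega^n>(\theta_{h_j})_+^n$ and $\|f_j\|_q\leq4^{-j}$. If $u\in\cS(f_j)$, then Corollary \ref{cor:sub}(3) fails at a maximum point of $u-h_j$. So $\cS(f_j)=\emptyset$. Put $f=\sum_j2^jf_j$. For any $c>0$ we have $cf\geq f_j$ for large $j$, so $\cS(cf)=\emptyset$.
\end{proof}

Part (2) proves Theorem \ref{thm:1}(2).

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimate and stability}

\begin{defn}
Let $0\leq F\in L^1$. A quasi-psh function $\varphi\leq0$, not necessarily $\theta$-psh, is \emph{$F$-maximal} if the following holds. Whenever $w\in\PSH(X,\theta)$, $w\leq0$, and $\np{\theta_w^n}\geq F\omega^n$ on an open set containing $\{w>\varphi\}$, we have $w\leq\varphi$.
\end{defn}

In the next proof, the use of auxiliary densities carried by sublevel sets comes from Guo-Phong-Tong \cite{GPT}. Estimates based on subsolutions appear in Guedj-Lu \cite{GL23}.

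\begin{prop}\label{prop:est}
Let $1\leq q<p<\infty$, $\vv_q(\theta)>0$ and $\theta\leq A\omega$. Let $F\in L^p$, and let $\varphi$ be $F$-maximal. Put $\kappa=\frac1n(\frac1q-\frac1p)$.
\begin{enumerate}
\item We have $\varphi\geq V_\theta-C$.
\item If $\varphi\in\PSH(X,\theta)$, then $\psi\leq\varphi+C\|\psi-\varphi\|_1^{\kappa/4}$ for all $\psi\in\PSH(X,\theta)$ with $\psi\leq0$.
\end{enumerate}
The constant $C$ depends only on $X,\omega,A,p,q$, a lower bound for $\vv_q(\theta)$, and upper bounds for $\|F\|_p$ and $\|\varphi\|_1$.
\end{prop}
\begin{proof}
Let $v\in\PSH(X,\theta)$ satisfy $V_\theta-C_0\leq v\leq0$, with $C_0\geq0$. For $s\geq0$ set
\[E_s=\{\varphi<v-s\},\qquad a(s)=|E_s|,\qquad D^n=\frac{2(1+\|F\|_p)}{\vv_q(\theta)},\qquad m=\frac2\kappa.\]

\noindent\textbf{Claim.} There is a constant $C_1$, depending on $C_0$ and the listed data, such that
\begin{equation}\label{eq:dg}
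a(s+r)\leq C_1r^{-m}a(s)^2\qquad\text{whenever }r>0\text{ and }Da(s)^\kappa\leq1.
\end{equation}

We may assume $a(s)>0$. Put $t=Da(s)^\kappa\in(0,1]$, and choose an open set $U\supset E_s$ with $|U|\leq2a(s)$. H\"older's inequality gives $\|F\one_U\|_q\leq t^n\vv_q(\theta)$. By Proposition \ref{prop:vp}, there is $u\in\cS(t^{-n}F\one_U)$ with $\sup_Xu=0$. Set
\[w=(1-t)v+t(u-C_0)-s.\]
By Corollary \ref{cor:sub}(2), $w\in\cS(F\one_U)$. Since $u-C_0\leq V_\theta-C_0\leq v$, we have $w\leq v-s\leq0$. Hence $\{w>\varphi\}\subset E_s\subset U$, and maximality gives
\[\varphi\geq w\geq v-s+t(u-C_0).\]
Thus $E_{s+r}\subset\{C_0-u>r/t\}$, and
\[a(s+r)\leq(t/r)^m\int_X(C_0-u)^m\omega^n.\]
The integral is uniformly bounded and $t^m=D^ma(s)^2$. This proves the Claim.

Suppose that $a(s_0)\leq a_0$, where $a_0>0$ and $Da_0^\kappa\leq1$. Define $s_{j+1}=s_j+(2^{1-j}C_1a_0)^{1/m}$. By induction, \eqref{eq:dg} gives $a(s_j)\leq2^{-j}a_0$. Summing the increments, we get
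\begin{equation}\label{eq:dg2}
\varphi\geq v-s_0-C_2a_0^{1/m}.
\end{equation}

For (1), take $v=V_\theta$ and $C_0=0$. Since $a(s)\leq\|\varphi\|_1/s$, we can apply \eqref{eq:dg2} with a uniformly bounded $s_0$.

For (2), take $v=\max\{\varphi,\psi\}$, and let $C_0$ be the constant from (1). We may assume $\delta=\|\psi-\varphi\|_1>0$. Then $a(\sqrt\delta)\leq\sqrt\delta$. If $D\delta^{\kappa/2}\leq1$, apply \eqref{eq:dg2} with $s_0=a_0=\sqrt\delta$. Otherwise $\delta$ is bounded below, and the inequality $\psi\leq V_\theta\leq\varphi+C_0$ suffices.
\end{proof}

\section{Weak solutions to the degenerate CMA equations}

In the first two subsections $p>p(\theta)$ and $f\in L^p$ is a density. We fix $q\in[1,p)$ with $\vv_q(\theta)>0$. Then $c(f)>0$ by Proposition \ref{prop:vp}.

\subsection{The case of \texorpdfstring{$\lambda>0$}{lambda>0}}
We prove the first half of Theorem \ref{thm:2}. Consider the Perron family
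\[\mathcal P_\lambda=\{u\in\PSH(X,\theta):\np{\theta_u^n}\geq e^{\lambda u}f\omega^n\}.\]
By Proposition \ref{prop:hb}, there is $u_0\in\cS(c(f)f)$ with $\sup_Xu_0=0$. Then $u_0+\lambda^{-1}\log c(f)\in\mathcal P_\lambda$.

Let $u\in\mathcal P_\lambda$, $M=\sup_Xu$ and $\nu=\mu_{f,g_0}$. Corollary \ref{cor:sub}(1) and Jensen's inequality give
\[\int_X\theta\wedge g_0^{n-1}\geq\int_Xe^{\lambda u/n}d\nu\geq e^{\lambda M/n}\nu(X)\exp\left(\frac{\lambda}{n\nu(X)}\int_X(u-M)\,d\nu\right).\]
H\"older's inequality gives $\int_X(M-u)\,d\nu\leq C\|f\|_p^{1/n}$. Interpolating $L^1$ between $L^{1/n}$ and $L^p$ gives $\nu(X)\geq C^{-1}\|f\|_p^{1/n}$, where $C$ depends on an upper bound for $\|f\|_p/\|f\|_1$. Hence $e^{\lambda M}\|f\|_p\leq C$.

So $\mathcal P_\lambda$ is non-empty and uniformly bounded above. It is stable under finite maxima by \eqref{eq:max}. By Choquet's lemma, its regularized supremum $\varphi_\lambda$ is the almost everywhere limit of an increasing sequence in $\mathcal P_\lambda$. The inequalities in Corollary \ref{cor:sub}(1) pass to the limit. Thus $\varphi_\lambda$ is the largest element of $\mathcal P_\lambda$, and
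\begin{equation}\label{eq:M}
c(f)\leq e^{\lambda M_\lambda}\leq C/\|f\|_p.
\end{equation}

Apply Lemma \ref{lem:bal} to $\varphi_\lambda$ on any coordinate ball $B$. Since $\partial B$ has measure zero, the resulting function lies in $\mathcal P_\lambda$, so it equals $\varphi_\lambda$. Hence $\varphi_\lambda$ solves the equation on $X$.

The function $\psi_\lambda=\varphi_\lambda-M_\lambda$ is $e^{\lambda M_\lambda}f$-maximal. Indeed, let $w$ be as in the definition, and put $w'=\max\{\psi_\lambda,w\}+M_\lambda$. By \eqref{eq:max} and $w\leq0$,
\[\np{\theta_{w'}^n}\geq\one_{\{\psi_\lambda\geq w\}}e^{\lambda\varphi_\lambda}f\omega^n+\one_{\{\psi_\lambda<w\}}e^{\lambda M_\lambda}f\omega^n\geq e^{\lambda w'}f\omega^n.\]
So $w'\leq\varphi_\lambda$, that is, $w\leq\psi_\lambda$. Now \eqref{eq:M} and Proposition \ref{prop:est}(1) give $\psi_\lambda\geq V_\theta-C$.\qed

\subsection{Asymptotics and the case of \texorpdfstring{$\lambda=0$}{lambda=0}}
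Let $\lambda_j\to0$. After passing to a subsequence, $\psi_{\lambda_j}$ converges in $L^1$ to some $\varphi\in\PSH(X,\theta)$ with $\sup_X\varphi=0$ and $\varphi\geq V_\theta-C$. By \eqref{eq:M}, we may also assume that $e^{\lambda_jM_{\lambda_j}}\to c\geq c(f)$.

Proposition \ref{prop:est}(2) applies to any two terms of the sequence, in either order, with a uniform constant. Hence the convergence is uniform. Along a further subsequence we have $\varphi-2^{-j}\leq\psi_{\lambda_j}\leq\varphi+2^{-j}$, so that $\psi_{\lambda_j}+3\cdot2^{-j}\searrow\varphi$. By dominated convergence, the densities $e^{\lambda_j(\psi_{\lambda_j}+M_{\lambda_j})}f$ tend to $cf$ in $L^1$. Lemma \ref{lem:conv} gives $\np{\theta_\varphi^n}=cf\omega^n$. Then $c\leq c(f)$ by Proposition \ref{prop:hb}, so $c=c(f)$. This finishes the proofs of Theorems \ref{thm:1} and \ref{thm:2}.\qed

\subsection{An example}\label{sec:ex}
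Let $X=\mathbb P^2\times\mathbb P^1$, and let $z$ be the affine coordinate on $\mathbb P^2$. Let $\omega_1=dd^c\log(1+|z|^2)$, and let $\omega_2$ be a K\"ahler form on $\mathbb P^1$. We take $\omega=\omega_1+\omega_2$, since the normalization of $\omega$ does not affect $p(\theta)$. Put
\[\chi=\frac{|z|^2}{1+|z|^2},\qquad\theta=\omega_1+\chi\omega_2.\]

\begin{prop}
We have $2\leq p(\theta)\leq4$. In particular, $\theta$ is not big.
\end{prop}
\begin{proof}
Consider the K\"ahler metrics $g=dd^c\log(\eps^2+|z|^2)+\eps^2\omega_2$. We have $g^3=\eps^2F\omega^3$, where $F=\eps^2(1+|z|^2)^3(\eps^2+|z|^2)^{-3}$. Direct integration gives
\[\int_X\theta\wedge g^2=O(\eps^2|\log\eps|),\qquad\int_X\mu_{F,g}=\eps^{4/3}\int_X\omega^3,\qquad\|F\|_p=O(\eps^{4/p-4}).\]
Thus $\vv_p(\theta)\leq c(F)\|F\|_p=O(\eps^{4/p-2}|\log\eps|^3)$. This tends to $0$ if $p<2$.

Now let $p>4$, and let $f\in L^p$ be a density. Choose $\sigma\in(0,1)$ with $1+3/\sigma<p$, and put $s=(1-\sigma)/2$. Below, $\delta$ denotes various positive constants. Since $\omega_1+dd^c\log\chi=dd^c\log|z|^2$, we have $\omega_1+dd^c\chi^s\geq\delta\chi^{s-1}\omega_1$. Hence $u_0=\chi^s$ lies in $\cS(\delta\chi^{-\sigma})$.

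The function $G=1+\chi^{-3}f\one_{\{f>\chi^{-\sigma}\}}$ is at most $1+f^{1+3/\sigma}$, so it lies in $L^r$ for some $r>1$. By \cite{Kol98}, there is a continuous $\omega$-psh function $v\leq0$ with $\omega_v^3=\delta G\omega^3$. Put $u_1=\frac12\chi e^v$. Then $dd^cu_1\geq u_1(\omega_v-2\omega)$ and $\theta\geq\chi\omega\geq2u_1\omega$. So $\theta_{u_1}\geq u_1\omega_v$, and $u_1\in\cS(\delta\chi^3G)$.

Since $f\leq\chi^{-\sigma}+\chi^3G$, we get $\frac12(u_0+u_1)\in\cS(\delta f)$. As $f$ was arbitrary, Proposition \ref{prop:vp}(2) shows that $\vv_p(\theta)>0$. Finally, big forms have $p(\theta)=1$ by \cite[Theorem D]{BGL} and Theorem \ref{thm:1}(2).
\end{proof}

\section{Closed forms: volume and uniqueness of the solutions}

From now on $\beta$ is closed, and $A\geq1$ satisfies $-A\omega\leq\beta\leq A\omega$. In this section we assume (H1), (H2) or (H3). We put $\ell=0$ in the first two cases and $\ell=n-3$ in the third. A factor with exponent $\ell=0$ is understood to be $1$.

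\subsection{Comparison of the Monge-Amp\`ere masses}

\begin{lem}\label{lem:var}
Let $\theta=\beta+\eps\omega$ with $0<\eps<1$. Let $a,b\in\PSH(X,2A\omega)$ be bounded, with oscillation at most $L$, where $L\geq1$. Then
\[\left|\int_X\theta_a^n-\int_X\theta_b^n\right|\leq C(X,\omega,A)\,\eps L^\ell\|a-b\|_\infty.\]
\end{lem}
\begin{proof}
Expand in powers of $\eps$ and use Stokes' theorem. The difference equals
\[\sum_{j=1}^{n-1}\binom nj\eps^j\sum_{i=0}^{n-j-1}\int_X(a-b)\,\beta_a^i\wedge\beta_b^{n-j-1-i}\wedge dd^c\omega^j.\]
By \eqref{eq:cln}, the $j$-th term is at most $C\eps^jL^{\max\{n-j-2,0\}}\|a-b\|_\infty$ in absolute value. Under (H2) the term $j=1$ vanishes.
\end{proof}

\begin{prop}\label{prop:mass}
Every $u\in\PSH(X,\beta)$ satisfies $\int_X\np{\beta_u^n}\leq\vv_1(\beta)$, and $\vol(\beta)=\vv_1(\beta)$. If $\{\beta\}$ is nef, then $\int_X\beta^n\leq\vv_1(\beta)$, with equality when $\beta$ has a bounded potential.
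\end{prop}
\begin{proof}
The hypotheses do not change when $\beta$ is replaced by $\beta_h$. So it suffices to prove the two inequalities with $\int_X\beta_+^n$ in place of $\vv_1(\beta)$. Put $\theta=\beta+\eps\omega$ and $b=V_\theta$.

Assume $u\leq0$, fix $k>0$, and set $\sigma=\eps/A$ and $K=k/\sigma$. The function $(1-\sigma)u$ is $\theta$-psh, so $b\geq(1-\sigma)u\geq u$. Let $a=\max\{u+k,b\}$, so that $b\leq a\leq b+k$. At a point where $u+k>b$, we have $\sigma u>-k$, and hence $b>-K$. Thus $a=b$ on the open set $\{b<-K\}$.

Apply Lemma \ref{lem:var} to $a'=\max\{a,-K-1\}$ and $b'=\max\{b,-K-1\}$. The measures $\theta_{a'}^n$ and $\theta_{b'}^n$ agree on $\{b<-K\}$. On the complement they equal $\np{\theta_a^n}$ and $\np{\theta_b^n}$. This complement contains $\{u>-k\}$, where $a=u+k$. With Lemma \ref{lem:env}, we obtain
\[\int_{\{u>-k\}}\np{\beta_u^n}\leq\int_{\{b\geq-K\}}\np{\theta_a^n}\leq\int_X(\beta+\eps\omega)_+^n+C\eps k(L(\eps)+k)^\ell.\]
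Let $\eps\to0$ along a suitable sequence, and then let $k\to\infty$. This proves the first inequality. By Lemma \ref{lem:ac}, it gives $\vol(\beta)\leq\vv_1(\beta)$. The reverse inequality follows from Proposition \ref{prop:vp}(1) and Lemma \ref{lem:ac}.

Let $\{\beta\}$ be nef. Then $b$ is bounded, and $\alpha=\theta_b$ satisfies $\int_X\alpha^n\leq\int_X(\beta+\eps\omega)_+^n$. Under (H1) or (H3), drop the negative term of order $\eps$ and use \eqref{eq:cln} to get
\[\int_X\beta^n=\int_X(\alpha-\eps\omega)^n\leq\int_X\alpha^n+C\eps^2L(\eps)^\ell.\]
Under (H2), use $dd^c\omega=0$ and $(x-1)^3(x+1)=x^4-2x^3+2x-1$ to get
\[\int_X\beta^4+2\eps\int_X\beta^3\wedge\omega=\int_X(\alpha-\eps\omega)^3\wedge(\alpha+\eps\omega)\leq\int_X\alpha^4+C\eps^3.\]
In both cases, letting $\eps\to0$ as before gives $\int_X\beta^n\leq\int_X\beta_+^n$.

Finally, let $\rho\in\PSH(X,\beta)$ be bounded. For every $u\in\PSH(X,\beta)$,
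\[\int_{\{u>\rho-k\}}\np{\beta_u^n}\leq\int_X\beta_{\max\{u,\rho-k\}}^n=\int_X\beta^n.\]
Hence $\vol(\beta)\leq\int_X\beta^n$.
\end{proof}

\subsection{Uniqueness of the solutions}
Given Proposition \ref{prop:mass}, we can use Dinew's method \cite{Din2}, as in \cite{BEGZ10,LWZ}.

\begin{proof}[Proof of Theorem \ref{thm:3}]
The statements on the volume are in Proposition \ref{prop:mass}. Write $\vv=\vol(\beta)>0$. If $u$ has total mass $\vv$ and $w\in\PSH(X,\beta)$, then Proposition \ref{prop:mass} and \eqref{eq:max} give
\[\vv\geq\int_{\{u\geq w\}}\np{\beta_u^n}+\int_{\{u<w\}}\np{\beta_w^n}.\]
This is the comparison principle
\begin{equation}\label{eq:cp}
\int_{\{u<w\}}\np{\beta_w^n}\leq\int_{\{u<w\}}\np{\beta_u^n}.
\end{equation}

(1) Propositions \ref{prop:vp} and \ref{prop:mass} give $c(f)=1$, so Theorem \ref{thm:1} provides a solution. By \eqref{eq:cp}, every non-positive solution is $(f+1)$-maximal. Hence every solution has minimal singularities, by Proposition \ref{prop:est}.

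Let $\varphi_1,\varphi_2$ be solutions, and put $\mu=f\omega^n$. Suppose that $\varphi_1-\varphi_2$ is not constant $\mu$-almost everywhere. After adding a constant to $\varphi_2$, the set $O=\{\varphi_1<\varphi_2\}$ satisfies $0<\mu(O)<\vv$. Put $\Lambda=\vv/\mu(O)>1$. By Proposition \ref{prop:vp}, there is $w\in\cS(\Lambda f\one_O)$, and we may assume $w\leq\varphi_2$. Set
\[O_\delta=\{\varphi_1<(1-\delta)\varphi_2+\delta w\}\subset O,\qquad0<\delta<1.\]
Corollary \ref{cor:sub}(2) and \eqref{eq:cp} give $(1-\delta+\delta\Lambda^{1/n})^n\mu(O_\delta)\leq\mu(O_\delta)$. So $\mu(O_\delta)=0$. Letting $\delta\to0$ gives $\mu(O)=0$, a contradiction.

We may thus assume $\varphi_1=\varphi_2$ $\mu$-almost everywhere. Define $O_\delta$ again, now with $w\in\cS(\vv)$ and $w\leq\varphi_2$. Then $\delta^n\vv|O_\delta|\leq\mu(O_\delta)=0$. Letting $\delta\to0$ gives $\varphi_1\geq\varphi_2$, and by symmetry $\varphi_1=\varphi_2$.

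(2) Suppose that $\varphi_\lambda$ has mass less than $\vv$. For small $\delta>0$, there is then $w\in\cS(e^{\lambda(\varphi_\lambda+\delta)}f)$. Since $\varphi_\lambda$ has minimal singularities, we can add a constant to $w$ so that $\delta$ is the least number with $w\leq\varphi_\lambda+\delta$. Then $w\in\mathcal P_\lambda$, so $w\leq\varphi_\lambda$, a contradiction.

If $\psi$ is another solution of mass $\vv$, then $\psi\leq\varphi_\lambda$. Equality of the masses forces $e^{\lambda\psi}f=e^{\lambda\varphi_\lambda}f$ almost everywhere. By (1), $\psi-\varphi_\lambda$ is a constant, which must be zero.
\end{proof}

\section{Applications}

\subsection{The Tosatti-Weinkove conjecture}
We use Demailly's mass concentration technique \cite{Dem93}, for which subsolutions suffice.

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Choose coordinate unit balls $B_j$ centered at $x_j$, with disjoint closures. Choose $R$ with $\theta<R\,dd^c|z|^2$ on each $\overline{B_j}$. Put
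\[G_\eps=\tfrac12\log(|z|^2+\eps^2),\qquad f_\eps\omega^n=\sum_j\tau_j^n\one_{B_j}(dd^cG_\eps)^n.\]
Then $\|f_\eps\|_1\leq\sum_j\tau_j^n\leq\vv_1(\theta)$. So there is $u_\eps\in\cS(f_\eps)$ with $\sup_Xu_\eps=0$.

On $B_j$, the function $h=\tau_jG_\eps-R|z|^2$ satisfies $\theta_h<\tau_jdd^cG_\eps$. By Corollary \ref{cor:sub}(3), $u_\eps-h$ has no local maximum in $B_j$. It is at most $R$ on $\partial B_j$, so $u_\eps\leq\tau_jG_\eps+R$ on $B_j$. Any $L^1$ limit point of $u_\eps$ as $\eps\to0$ satisfies \eqref{eq:poles}. The last assertion follows from Proposition \ref{prop:mass}.
\end{proof}

\subsection{The Demailly-P\u aun conjecture}
The argument of Chiose \cite{Ch16} and Popovici \cite{Pop} needs a bound for the masses of degree $n-1$. In dimension four, we obtain it by comparison with the solution of a Hessian equation.

\begin{lem}\label{lem:key}
Let $dd^c\omega=0$ and $\vv_1(\beta)>0$, and assume (H2) or (H3). There is $M>0$ such that $\int_X\np{\beta_u^{n-1}}\wedge\omega\leq M$ for all $u\in\PSH(X,\beta)$.
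\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
By Proposition \ref{prop:mass}, either hypothesis of Conjecture \ref{conj:dp} gives $\vv=\vv_1(\beta)>0$. Let $g$ be a Gauduchon metric, scaled so that $f\omega^n:=\omega\wedge g^{n-1}$ has mass $1$. Choose $u\in\cS(\vv f)$, and put $T=(\beta_u)_{\ac}$. Almost everywhere we have $T>0$ and $\tr_gT\cdot\tr_T\omega\geq\tr_g\omega$. Hence
\[\frac{T\wedge g^{n-1}}{\omega^n}\cdot\frac{T^{n-1}\wedge\omega}{\omega^n}\geq\frac1n\,\frac{T^n}{\omega^n}\,f\geq\frac{\vv}{n}f^2.\]
Also $\int_XT\wedge g^{n-1}\leq\int_X\beta\wedge g^{n-1}$. The Cauchy-Schwarz inequality and Lemmas \ref{lem:ac} and \ref{lem:key} give $M\int_X\beta\wedge g^{n-1}\geq\vv/n$.

Thus $\int_X(\beta-\delta\omega)\wedge g^{n-1}\geq0$ for all Gauduchon metrics $g$, with $\delta=\vv/(nM)$. By Proposition \ref{prop:hb} with zero right-hand side, $\PSH(X,\beta-\delta\omega)\neq\emptyset$.
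\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Normalize $\sup_Xu=-1$, and fix $k>0$ and $0<\eps<1$.

Assume (H3), and put $a=\max\{u+k,V_{\beta+\eps\omega}\}$. By Stokes' theorem and \eqref{eq:cln},
\[\int_{\{u>-k\}}\np{\beta_u^{n-1}}\wedge\omega\leq\int_X(\beta_a+\eps\omega)^{n-1}\wedge\omega\leq\int_X\beta^{n-1}\wedge\omega+C\eps(L(\eps)+k)^{n-3}.\]
Let $\eps\to0$ along a suitable sequence, and then let $k\to\infty$.

Now assume (H2). Let $\Gamma$ be the cone of real $(1,1)$-forms $\alpha$ with $\alpha^j\wedge\omega^{4-j}\geq0$ for $j=1,2,3$. It is convex, it contains the semi-positive forms, and $|\alpha|_\omega\leq\tr_\omega\alpha$ on it. In what follows, $C$ and $C_1$ are independent of $u,k,\eps$ and of the parameter $K$.

\smallskip\noindent\textbf{Step 1: a Hermitian class.}
By Demailly's regularization theorem \cite{Dem92}, there is $\rho_0\in\PSH(X,\beta+\frac\eps3\omega)$ with $u\leq\rho_0\leq0$, which has analytic singularities and is smooth off its polar set. Put $\sigma=\eps/(3A)$ and $\rho=(1-\sigma)\rho_0$. Then
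\begin{equation}\label{eq:rho}
\beta_\rho\geq-\tfrac{2\eps}3\omega,\qquad u\leq(1+\sigma)\rho.
\end{equation}
For $K>0$, take a smooth function $0\leq\chi\leq1$ equal to $0$ on $\{\rho\geq-K\}$ and to $1$ on $\{\rho\leq-K-1\}$. Set
\[\theta=\beta+(\eps+A\chi)\omega,\qquad\text{so that}\quad\beta+\eps\omega\leq\theta\leq3A\omega.\]
Let $\gamma$ be a smooth convex function on $\mathbb R$ that is constant near $-\infty$ and satisfies $\gamma(t)=t$ for $t\geq-K-1$. Then $\gamma\circ\rho$ is smooth, and
\[\theta+dd^c(\gamma\circ\rho)\geq(1-\gamma'(\rho))\beta+A\chi\omega+\tfrac\eps3\omega\geq\tfrac\eps3\omega.\]

\smallskip\noindent\textbf{Step 2: the Hessian equation.}
By Step 1, $\theta$ differs from a Hermitian metric by $dd^c$ of a smooth function. So Sz\'ekelyhidi's existence theorem for complex Hessian equations \cite{Sze} gives $b\in C^\infty(X)$ and $c>0$ with
\[\theta_b\in\Gamma,\qquad\theta_b^3\wedge\omega=c\,\omega^4,\qquad\sup_Xb=0.\]
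At a maximum point of $b$ we have $\theta_b\leq3A\omega$, so $c\leq(3A)^3$. Since $\tr_\omega dd^cb\geq-12A$, Green's formula gives $\|b\|_1\leq C$.

The function $b$ is $(4A)^4$-maximal with respect to $\theta$. Indeed, let $w$ be as in the definition, and suppose that $w-b$ has a positive maximum at $x$. By Corollary \ref{cor:sub}(3), $\theta_b\geq0$ and $\theta_b^4\geq(4A)^4\omega^4$ at $x$. Maclaurin's inequality then gives $c\geq(4A)^3$, a contradiction.

Since $\vv_1(\theta)\geq\vv_1(\beta)$, Proposition \ref{prop:est}(1) gives $b\geq V_\theta-C_1\geq\rho-C_1$. With \eqref{eq:rho}, we get
\[u+k\leq b+\sigma\rho+k+C_1.\]
Now fix $K>(k+C_1)/\sigma$, and put $a=\max\{u+k,b\}$. Then $0\leq a-b\leq k+C_1$, and $a=b$ near the support of $\chi$.

\smallskip\noindent\textbf{Step 3: comparison of masses.}
By Step 1 and \cite{BK}, there are smooth $\theta$-psh functions $u_j\searrow u$. The smooth functions
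\[a_j=\tfrac1j\log\big(e^{j(u_j+k)}+e^{jb}\big)\]
decrease to $a$. At each point, $\theta_{a_j}$ dominates a convex combination of $\theta_{u_j}$ and $\theta_b$. So $\theta_{a_j}\in\Gamma$, and $dd^ca_j$ is bounded below independently of $j$. The Bedford-Taylor convergence theorem shows that $\theta_a^3\wedge\omega\geq0$.

The forms $\theta_{a_j}$ and $\theta_b$ lie in $\Gamma$, and their integrals against $g_0^3$ equal $\int_X\theta\wedge g_0^3\leq C$. Hence the currents $\beta_a$ and $\beta_b$ have total variation at most $C$. Since $a=b$ near the support of $\chi$ and $dd^c\omega=0$, Stokes' theorem gives
\begin{align*}
\int_X(\theta_a^3-\theta_b^3)\wedge\omega&=\int_X\big((\beta_a+\eps\omega)^3-(\beta_b+\eps\omega)^3\big)\wedge\omega\\
&=3\eps\int_X(a-b)(\beta_a+\beta_b)\wedge dd^c\omega^2+3\eps^2\int_X(a-b)\,dd^c\omega^3\\
&\leq C\eps(k+C_1).
\end{align*}
On $\{u>-k\}$ we have $a=u+k$. Therefore
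\[\int_{\{u>-k\}}\np{\beta_u^3}\wedge\omega\leq\int_X\theta_a^3\wedge\omega\leq(3A)^3+C\eps(k+C_1).\]
Letting $\eps\to0$ and then $k\to\infty$ proves the lemma with $M=(3A)^3$.
\end{proof}

\end{document}
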